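\documentclass[reqno,10pt]{amsart}
\usepackage{fullpage,amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Large projective spaces in holomorphic symplectic manifolds of $K3^{[n]}$ and Kummer type}
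\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be of $K3^{[n]}$-type and let $\P^k\to X$ be an immersion with $3k\geq 2n+4$. We prove that the class $\ell$ of a line satisfies
$(\ell,\ell)=-\frac{n+3}{2}+\alpha+\beta-\frac{(\alpha-\beta)^2}{2n-2}$
for integers $\alpha,\beta\geq0$ with $\alpha+\beta\leq n-k$, that all these values occur, and that $\ell$ determines the homology class of $\P^k$. The case $k=n=4$ is a theorem of Bakker and Jorza. For $k<n$ the space is not Lagrangian, and we do not assume that it can be contracted. A parallel formula for $(\ell,\ell)$ holds in generalized Kummer type. The proof classifies homomorphisms from the cohomology of a Hilbert scheme to $H^*(\P^k)$ by solving a system of residue equations. This classification fails for $3k\leq 2n+1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an irreducible holomorphic symplectic manifold of dimension $2n$ in one of the two known infinite series. Thus $X$ deforms either to the Hilbert scheme $S^{[n]}$ of a $K3$ surface, in which case we put $\ep=1$, or to the generalized Kummer variety $K_n(S)\subset S^{[n+1]}$ of an abelian surface, in which case we put $\ep=0$. The Beauville-Bogomolov form $(\cdot,\cdot)$ on $H^2(X,\Z)$ has a cyclic discriminant group of order
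\[d=2n+2-4\ep\]
\cite{Be}. It extends to a rational form on the dual lattice $H^2(X,\Z)^\vee$, where we place curve classes.

\subsection{Lagrangian planes}
Hassett and Tschinkel \cite{HT2} conjectured that a line in a Lagrangian $\P^n\subset X$ has square $-\frac{n+1+2\ep}{2}$. In $K3^{[n]}$-type this was proved for $n=2$ in \cite{HT1}, for $n=3$ in \cite{HHT}, and for $n=4$ by Bakker and Jorza \cite{BJ}. The last paper also shows that $2\ell$ is integral and computes $[\P^4]$ from $\ell$. It follows that there is one orbit of such classes under the group $G_X=\SO(H^2(X,\C))$, which acts on $H^*(X,\C)$.

Bakker \cite{Ba} then obtained the square of $\ell$ and the integrality of $2\ell$ for all $n$. Oberdieck \cite{O1} proved Song's formula $[\P^n]=[\exp(\ell)\sqrt{\td_X}]_n$ for primitive $\ell$. In Kummer type the conjecture was treated by Hassett and Tschinkel \cite{HT3} for $n=2$ and by Nanni \cite{Na} in general.

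\subsection{Projective spaces below the middle dimension}
Projective spaces of dimension $k<n$ arise as fibers of contractions. There they are attached to decompositions $v=a+b$ of a Mukai vector \cite{BM}; see also \cite{KLM}. The arguments for Lagrangian planes do not apply to an arbitrary $\P^k\subset X$. Those of \cite{HHT,BJ} use the self-intersection number, while that of \cite{Ba} deforms the plane together with $X$ and contracts it. For $k<n$ the normal bundle involves an unknown symplectic bundle of rank $2(n-k)$, and even the sign of $(\ell,\ell)$ is not clear in advance. We show that for large $k$ the numerical invariants are nevertheless those of the known examples.

\begin{theorem}[see Theorem \ref{mainthm}]\label{intro}
Let $\iota:\P^k\to X$ be a holomorphic immersion with $3k\geq 2n+6-2\ep$, and let $\ell$ be the class of a line. There are integers $\alpha,\beta\geq0$ with $\alpha+\beta\leq n-k$ such that
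\[(\ell,\ell)=-\frac{n+1+2\ep}{2}+\alpha+\beta-\frac{(\alpha-\beta)^2}{d},\]
and $\ell$ has order $d/\gcd(d,\frac d2+\beta-\alpha)$ in $H^2(X,\Z)^\vee/H^2(X,\Z)$. Every such pair $(\alpha,\beta)$ is realized by an embedding of $\P^k$ in some manifold of the given type.

In $K3^{[n]}$-type, the class $\iota_*[\P^k]$ is determined by $\ell$, through the formula \eqref{class}. These classes lie in at most $\binom{n-k+2}{2}$ orbits of $G_X$.
\end{theorem}

In particular, in $K3^{[n]}$-type
\[-\frac{n+3}{2}\leq(\ell,\ell)\leq-\frac{n+3}{2}+n-k<0.\]
So a projective $X$ of Picard rank one admits no such immersion. The first case of the theorem is $k=n=4$, which is the main result of \cite{BJ}. The new range is $k<n$.

\begin{remark}
Some lower bound on $k$ is necessary. If $k\leq n/2$, general projections of Veronese embeddings immerse $\P^k$ in a Lagrangian $\P^n$ with arbitrarily large degree, and $(\ell,\ell)$ is unbounded. We do not decide what happens between $n/2$ and the range of the theorem. For $K3$ surfaces the cohomological statement behind the theorem, Proposition \ref{rigid}, is false when $3k\leq 2n+1$. Its range is therefore optimal for $n\equiv1\pmod 3$, and misses at most one value of $k$ for any other $n$.
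\end{remark}

\subsection*{Method of proof and outline}
Like \cite{HHT,BJ}, we combine monodromy with a computation on a Hilbert scheme. In Section 2 we derive residue equations satisfied by the Chern character of the universal ideal sheaf. The inputs are Markman's monodromy theorems and the formula of Li, Qin and Wang, which extends work of Lehn \cite{Le}. Changes of coordinate of the kind we use occur in \cite{Le,BNW}, and the Schwarzian term in the computation is familiar from free field theory. In Section 3 we state the solution of these equations and deduce the theorem. In Section 4 we solve them. The appendix gives the counterexample for $3k\leq2n+1$.

\section{Relations in the cohomology of Hilbert schemes}

\subsection{The universal class}
Let $S$ be a projective $K3$ surface ($\ep=1$) or an abelian surface ($\ep=0$), and let $N\geq3$. The lattice $\Lambda=H^{\mathrm{ev}}(S,\Z)$ carries the Mukai pairing
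\[((A,B,C),(A',B',C'))=B\cdot B'-AC'-A'C.\]
Put $v=(1,0,\ep-N)$ and $e_0=(0,0,-1)$. Then $v^2=2(N-\ep)$, and pairing with $e_0$ gives the $A$-component. Let $\I$ be the ideal sheaf of the universal subscheme $Z\subset S^{[N]}\times S$.

Let $R$ be a finite-dimensional commutative graded $\C$-algebra in even degrees, with $R^0=\C$ and maximal ideal $R^+$. To a graded homomorphism $\phi:H^*(S^{[N]},\C)\to R$ we attach
\[U_\phi=(\phi\otimes1)\bigl(\ch\I\cdot\sqrt{\td_S}\bigr)=\sum_i\frac{u_i}{i!},\qquad u_i=(A_i,B_i,C_i)\in R^{2i}\otimes\Lambda.\]
Here $u_0=v$ and $A_1=0$. A \emph{twist} of $U$ is a class $e^cU$ with $c\in R^2$, and we call the twists of the classes $U_\phi$ \emph{admissible}. The K\"unneth components of $\ch\I$ generate $H^*(S^{[N]},\C)$ \cite{LQW1}. Since $A_1=0$, any twist of $U_\phi$ determines $\phi$.

\begin{lemma}\label{mon}
The stabilizer $G$ of $v$ in $\SO(\Lambda_\C)$ preserves the set of admissible classes.
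\end{lemma}
\begin{proof}
For a $K3$ surface, Markman \cite{M2} attaches to $g\in G$ a graded ring automorphism $\gamma(g)$ of $H^*(S^{[N]},\C)$. It preserves the Poincar\'e pairing, and $\gamma(g)\otimes g$ fixes $\ch\I\sqrt{\td_S}$ up to twist; see \cite[\S2.2]{O2} for this formulation. So $gU_\phi$ is a twist of $U_{\phi\circ\gamma(g)^{-1}}$. This is the action of $G_X$ mentioned in the introduction.

For an abelian surface, \cite[Theorem 1.2]{M3} gives ring automorphisms of $H^*(S^{[N]}\times\widehat S)$ with the same property for the universal sheaf. They are indexed by the stabilizer of $v$ in the integral spin group of $\Lambda$. Homomorphisms to $R$ kill $H^1(\widehat S)$, so this group preserves admissible classes. Its image is arithmetic, hence Zariski dense in $G$. The admissible classes form a Zariski closed set, because $U$ is admissible exactly when the components of $e^{-A_1}U$ satisfy the relations of the cohomology ring.
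\end{proof}

\subsection{The residue equations}
Given $U=\sum u_i/i!$, define a linear functional on power series in $z$ by $\la z^i\ra=u_i$. Set
\[V(\lambda)=\la(\lambda+z)^{1/2}\ra=\sum_i\binom{1/2}{i}u_i\lambda^{1/2-i},\qquad W(\lambda)=\la(\lambda+z)^{3/2}\ra.\]
There is a unique $\Omega\in\lambda^{(N-\ep)/2}(1+\lambda^{-1}R^+[\lambda^{-1}])$ with
\[\Omega'/\Omega=(V',V').\]
Twisting by $e^c$ replaces $\lambda$ by $\lambda+c$ in all three series. We write $\Res$ for the coefficient of $d\lambda/\lambda$.

\begin{proposition}\label{relations}
Let $U$ be admissible, let $I\subset\Lambda_\C$ be an isotropic subspace, and let $e\in I$ satisfy $(e,v)=1$. Put $\nu=\lambda$ if $\ep=1$, and $\nu=(V,e)$ if $\ep=0$. Then
\begin{equation}\label{res}\Res\,\Omega P\,d\nu=0\end{equation}
for every polynomial $P$ in the series $(V,y)$, $y\in I$. If some nondegenerate plane is orthogonal to $I$ and to all the $u_i$, then \eqref{res} holds for every polynomial in $\lambda$ and the series $(V,y),(W,y)$, $y\in I$.
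\end{proposition}

For example, take $\ep=1$, $N=3$, $\phi=\mathrm{id}$ and $P=1$, and twist so that $(v,u_1)=0$. The equation reads $(u_1,u_1)+3(v,u_2)=0$. This is the relation $c_2=\frac43\theta$ of \cite{HHT}, where $\theta$ is the Beauville-Bogomolov class.

The rest of this section proves the proposition. By Lemma \ref{mon} and Witt's theorem we may assume $U=U_\phi$ and $e=e_0$. Then $I=\C e_0\oplus T$ with $T\subset H^2(S,\C)$ isotropic.

\subsection{Nakajima operators}
The space $\mathbb F=\bigoplus_mH^*(S^{[m]},\C)$ is the free supercommutative algebra on the creation operators $\q_j(\gamma)$, $j>0$. The annihilation operators are derivations, with $[\q_{-j}(\gamma),\q_j(\gamma')]=-j\int\gamma\gamma'$. By \cite[Theorem 4.6]{LQW2}, cup product with the part of $p_*(\ch\O_Z\cdot\td_S\cdot\gamma)$ in degree $\deg\gamma+2i$ is the operator
\[-\sum_{\#\mu=i+2}\frac{\q_\mu(\gamma)}{\mu!}+\sum_{\#\mu=i}\frac{s(\mu)-2}{24\,\mu!}\,\q_\mu(c_2(S)\gamma).\]
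Here $p$ is the projection to $S^{[N]}$, and $\mu$ runs over nonempty multisets of nonzero integers with sum zero. The number $\mu!$ is the product of the factorials of the multiplicities, and $s(\mu)$ is the sum of the squares. The operator $\q_\mu(\gamma)$ is the normally ordered product, evaluated on the push-forward of $\gamma$ along the small diagonal.

Put
\[J^\gamma=\sum_{j\neq0}\q_j(\gamma)w^j,\qquad z=J^{\pt},\qquad x_j=\q_j(\pt),\quad g_j=\q_{-j}(\pt)\quad(j>0).\]
Write $D=w\partial_w$, and $\CT$ for the constant term in $w$. Let $Q=\sum_a{:}J^{y_a}J^{y^a}{:}$, where $\sum y_a\otimes y^a$ is the class of the diagonal of $S$ without the terms $1\otimes\pt$ and $\pt\otimes1$. Note that $\sum\int y_ay^a=24\ep-2$.

Let $\Delta\in H^*(S^{[N]})\otimes R$ be the image of the diagonal class of $S^{[N]}$ under $1\otimes\phi$. Then $y\Delta=\phi(y)\Delta$ for every class $y$, and $\Delta\equiv x_1^N$ modulo $R^+$. Expanding the small diagonals gives, for $i\geq0$, $\gamma\in H^2(S)$ and $\kappa\in H^3(S)$,
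\begin{gather}
\CT(z^i)\Delta=A_i\Delta,\qquad \CT(z^iJ^\kappa)\Delta=0,\qquad\CT(z^iJ^\gamma+\cdots)\Delta=(u_i,\gamma)\Delta,\label{e1}\\
\CT\Bigl(\frac{{:}J^1z^{i+1}{:}}{i+1}+\frac12z^iQ-\ep\, iz^{i-1}D^2z+\cdots\Bigr)\Delta=(C_i-\ep A_i)\Delta.\label{e2}
\end{gather}
The dots occur only for abelian surfaces. They stand for terms having at least two factors labelled by $H^3(S)$ and none labelled by $H^0(S)$ or $H^1(S)$.

The element $\Delta$ is a unit in $\mathbb F[x_1^{-1}]\otimes R$. For a series of operators $O$ we put $\widehat O=O\Delta/\Delta$. Let $\PP=R[x_1^{\pm1},x_2,x_3,\ldots]$.

\begin{lemma}
Each $\widehat g_j$ is a nilpotent element of $\PP$. Consequently $z^i\Delta=\widehat z^{\,i}\Delta$.
\end{lemma}
\begin{proof}
Give $g_j$ order $j+1$, the elements of $R^{2i}$ order $i$, and the $x_j$ order $0$. These operators commute. Let $\mathcal C_i$ be the span of the images of $\Delta$ under monomials of order at least $i$, with $x_1$ inverted. Then $\mathcal C_i=0$ for large $i$.

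Every monomial of $\CT(z^{j+1})$ has order at least $j+1$. Those of order exactly $j+1$ are $(j+1)x_1^jg_j$ and monomials involving only $x_1,g_1,\ldots,g_{j-1}$. Using \eqref{e1} to eliminate the $g_j$ one at a time, we get $\mathcal C_i\subset\PP\Delta+\mathcal C_{i+1}$. Hence $\mathcal C_0=\PP\Delta$. Finally, $\widehat g_j$ vanishes modulo $R^+$.
\end{proof}

\subsection{A change of coordinate}
Call a series \emph{negative} if it involves only negative powers of $w$. We have
\[\PP((w))=\PP[[\widehat z\,]]\oplus w^{-1}\PP[w^{-1}],\]
since this holds modulo the nilpotent ideal $R^+$. Let $Y_j\in\PP[[\widehat z\,]]$ be the element with $Y_j-w^j$ negative, and put $\sigma=Y_1$.

The coefficient of $w^{-j}$ in a negative series $L$ is $\CT(Y_jL)$. So $L$ is determined by the values $\CT(\widehat z^{\,i}L)$. Also $\CT(\widehat z^{\,i}DY_j)=0$, being the residue of an exact form. Differentiating the first equation of \eqref{e1} in $x_j$, and using the second, we obtain
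\begin{equation}\label{der}\partial_{x_j}\widehat z=\frac{DY_j}{j},\qquad\widehat J^\kappa=\sum_{j>0}\q_j(\kappa)\frac{DY_j}{j}.\end{equation}
It follows that the terms hidden in the dots send $\Delta$ into the ideal generated by the $\q_j(\kappa)$, $j>0$. We work modulo this ideal. It is preserved by all operators except those labelled by $H^1(S)$, and for those we use the exact formula \eqref{der}. The third equation of \eqref{e1} now gives
\begin{equation}\label{J}\widehat J^\gamma=(J_0,\gamma)+\sum_{j>0}\q_j(\gamma)\frac{DY_j}{j},\qquad J_0=\sum_{j>0}\la Y_j\ra_B\,w^{-j}.\end{equation}
The subscript $B$ denotes the $H^2(S)$-component, and $A$, $C$ will denote the other two.

The $Y_j$ are the Faber polynomials of $\sigma$, and
\[\sum_{j>0}\bigl(Y_j(w)-w^j\bigr)\frac{w_2^{-j}}{j}=-\log\frac{\sigma(w_2)-\sigma(w)}{w_2-w}.\]
Indeed, the right side is negative in $w$, and adding $-\log(1-w/w_2)$ makes its coefficients polynomials in $\sigma(w)$. Differentiating in both variables and setting $w_2=w$ gives
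\[\Sigma:=\sum_{j>0}w^{-j}(DY_j-jw^j)=\frac{w^2}{6}\{\sigma,w\},\]
where $\{\cdot,\cdot\}$ is the Schwarzian derivative.

Now evaluate \eqref{e2}. Each operator is replaced by its hatted version, and there is an extra term whenever an annihilator differentiates another hatted factor. By \eqref{der} and \eqref{J}, the extra terms are $-\widehat z^{\,i}\Sigma$ from $J^1$, and $-\frac12(24\ep-2)\widehat z^{\,i}\Sigma$ from $\frac12Q$. Set all creation variables other than the $x_j$ equal to zero, integrate the last term by parts, and take linear combinations over $i$. For a power series $F(z)$ with primitive $\widetilde F$ we get
\begin{equation}\label{master}
\la F\ra_C-\ep\la F\ra_A=\CT\Bigl(\widehat J^1\widetilde F(\widehat z)+F(\widehat z)\bigl(\tfrac12(J_0,J_0)-12\ep\Sigma\bigr)+\ep F''(\widehat z)(D\widehat z)^2\Bigr),
\end{equation}
where $\widehat J^1=-\sum_jjw^{-j}\partial_{x_j}\Delta/\Delta$.

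\subsection{Specialization to a double cover}
Specialize further to $x_1=2x$, $x_2=1$ and $x_j=0$ for $j\geq3$. Then $\Delta$ becomes a polynomial $\Pi(x)\in R[x]$, and $\widehat z=Y_2+2xY_1$. Write $\sigma=w+\sigma_1w^{-1}+\cdots$. Since $Y_2=\sigma^2-2\sigma_1$, we have
\[\widehat z=\zeta^2-\lambda,\qquad\zeta=\sigma+x,\qquad\lambda=x^2+2\sigma_1.\]
Thus $\zeta=(\lambda+\widehat z)^{1/2}$, and $x=\CT\zeta=(V(\lambda),e_0)$. This substitution identifies $R[x^{\pm1}]$ with $R[\lambda^{\pm1/2}]$.

\begin{lemma}\label{Pi}
The forms $\Pi\,dx$ and $\Omega\,d\nu$ agree up to a unit of $R$.
\end{lemma}
\begin{proof}
Apply \eqref{master} with $\widetilde F=\sigma$ and $F=1/(2\zeta)$. Then $\la F\ra=V'$, whose components we denote by $(x',B',C')$. The first term on the right is $-\frac12\Pi^{-1}d\Pi/dx$.

We compute the other terms in the coordinate $\sigma$. Write $dw/w=\varpi\,d\sigma$ and $J_0\,dw/w=\varpi_B\,d\sigma$. These are polynomials in $\sigma^{-1}$, with $\varpi=\sigma^{-1}+O(\sigma^{-3})$ and $\varpi_B=O(\sigma^{-2})$. For a polynomial $L$ in $\sigma^{-1}$ without constant term, the residues in $\sigma$ of $L/\zeta$ and $L/\zeta^3$ are $-L(-x)$ and $-\frac12L''(-x)$. Below, $\varpi,\varpi_B$ and their $\sigma$-derivatives are evaluated at $-x$. From \eqref{e1} we get
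\[x'=-\varpi/2,\qquad x''=\varpi''/8,\qquad B'=-\varpi_B/2.\]
We also have the identities of series
\[\{\sigma,w\}dw^2=-\{w,\sigma\}d\sigma^2,\qquad\{w,\sigma\}=\frac{\varpi''}{\varpi}-\frac32\frac{\varpi'^2}{\varpi^2}-\frac{\varpi^2}{2},\qquad F''(D\widehat z)^2=\frac{3}{2\zeta^3\varpi^2}.\]
Therefore
\begin{align*}
\tfrac12\CT\bigl(F\cdot(J_0,J_0)\bigr)&=-\frac{(\varpi_B,\varpi_B)}{4\varpi}=\frac{(B',B')}{2x'},\\
-12\CT(F\Sigma)&=-\frac{\varpi''}{\varpi^2}+\frac32\frac{\varpi'^2}{\varpi^3}+\frac\varpi2,\\
\CT\bigl(F''(D\widehat z)^2\bigr)&=-\frac34\Bigl(\frac1\varpi\Bigr)''=\frac34\frac{\varpi''}{\varpi^2}-\frac32\frac{\varpi'^2}{\varpi^3}.
\end{align*}
The last two lines add up to $-x''/(2x'^2)-x'$. Multiplying \eqref{master} by $2x'd\lambda$ now gives
\[d\log\Pi=\bigl((B',B')-2x'C'\bigr)d\lambda-\ep\,d\log x'=d\log\Omega-\ep\,d\log x'.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{relations}]
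By Lemma \ref{Pi} it suffices to show that $\Pi P\in R[x]$. For $\tau\in T$, the operators $\q_{-j}(\tau)$ kill one another's hatted versions, by \eqref{J}. Apply a product of them to $\Delta\in\mathbb F\otimes R$ and specialize. We find that $\Pi$ times any polynomial in $x$ and the coefficients of the $(J_0,\tau)$ lies in $R[x]$. Since $(V,e_0)=x$, and $(V,\tau)$ is the coefficient of $w^{-1}$ in $(J_0,\tau)$, the first claim follows.

For the second, choose isotropic vectors $\tau_0,\tau_0^*$ in the given plane with $(\tau_0,\tau_0^*)=1$. They lie in $H^2(S,\C)$ and are orthogonal to $J_0$. Modify the specialization by sending $\q_1(\gamma)$ to $c(\gamma,\tau_0^*)$ for $\gamma\in H^2(S)$. The derivative in $c$ is $-\q_{-1}(\tau_0^*)$, and $\widehat J^{\tau_0^*}$ specializes to zero. So $\Delta$ still specializes to $\Pi$.

At $c=1$ the series $\widehat J^\tau$, $\tau\in T$, are unchanged, while $\widehat J^{\tau_0}=D\sigma$. Applying the previous argument to $T+\C\tau_0$ thus allows the coefficients of $\sigma$ as further variables. Finally, $\lambda=x^2+2\sigma_1$, $(W,e_0)=\CT\zeta^3$ and $(W,\tau)=\CT(\zeta^3(J_0,\tau))$ are polynomials in the allowed variables.
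\end{proof}

\section{Projective spaces in $X$}

From now on $R=H^*(\P^k,\C)=\C[h]/(h^{k+1})$. We write admissible classes as $\sum u_ih^i/i!$ with $u_i\in\Lambda_\C$. In the next section we prove:

\begin{proposition}\label{rigid}
Suppose $2N+4\leq3k\leq3N$, and let $U$ be admissible with $u_1\notin\C v$. Up to twist, one of the following holds.
\begin{itemize}
\item[(a)] $U=a+be^{-\mu h}$, where $\mu\in\C^*$, $a+b=v$, $a^2=2(\alpha-\ep)$ and $b^2=2(\beta-\ep)$, for integers $\alpha,\beta\geq0$ with $\alpha+\beta\leq N-k$.
\item[(b)] $U=v+u_1h$, where $u_1^2=(u_1,v)=0$.
\end{itemize}
\end{proposition}

Let $\iota:\P^k\to X$ be as in Theorem \ref{intro}, and put $N=n+1-\ep$, so that $v^2=d$. A deformation identifies $X$ with $S^{[n]}$ or $K_n(S)$ by a diffeomorphism preserving the Chern classes and the Beauville-Bogomolov form. We fix one. Then $\iota$ gives a continuous map $\P^k\to S^{[N]}$, a homomorphism $\phi$, and a class $U=U_\phi$.

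The Mukai homomorphism $\vartheta:v^\perp\to H^2(X,\Z)$ is an isometry \cite{Yo}, and $\iota^*\vartheta(y)=-(u_1,y)h$. Since $X$ is K\"ahler, $u_1\notin\C v$.

The symplectic form vanishes on $\P^k$. So $k\leq n$, and $\iota^*T_X$ has a filtration with quotients $T_{\P^k}$, $E$ and $T^*_{\P^k}$, where $E$ has rank $2(n-k)$. In particular, Proposition \ref{rigid} applies to $U$.

\begin{lemma}\label{mu}
We have $U=e^{ch}(a+be^{-h})$ for some $c\in\C$, with $a,b$ as in case (a) and $\alpha+\beta\leq n-k$.
\end{lemma}
\begin{proof}
In $K$-theory, $T_{S^{[N]}}=2\ep-Rp_*R\mathcal{H}om(\I,\I)$ \cite{EGL}, and $K_n(S)$ has trivial normal bundle. So $\iota^*\ch T_X$ equals $(U(-h),U(h))$ in positive degrees. In case (a) this gives
\[\iota^*c(T_X)=(1-\mu^2h^2)^m,\qquad m=(a,b)=n+1-\alpha-\beta.\]
In case (b) the same formula holds with $\mu=0$ and any $m$. With $s=h^2$, the class $c(E)$ is thus the truncation of
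\[y(s)=\sum y_is^i=(1-\mu^2s)^m(1-s)^{-k-1}.\]
Since $2(n-k)+4\leq k$, the coefficients $y_{n-k+1}$ and $y_{n-k+2}$ vanish. The equation
\[(1-s)(1-\mu^2s)y'=\bigl((k+1)(1-\mu^2s)-m\mu^2(1-s)\bigr)y\]
expresses $(i+1)y_{i+1}$ linearly in $y_i$ and $y_{i-1}$. So $y$ is a polynomial, which forces $\mu^2=1$ and $m\geq k+1$. If $\mu=-1$, exchange $a$ and $b$.
\end{proof}

\begin{lemma}\label{integral}
The vectors $a,b$ lie in $\Lambda$, and $c\in\Z$.
\end{lemma}
\begin{proof}
By the K\"unneth formula in topological $K$-theory, $U=\sum_i z_i(e^h-1)^i$ with $z_i\in\Lambda$. Expanding gives
\[z_1=u_1=cv-b,\qquad z_2=(c-1)z_1-\binom c2v.\]
Since $(b,v)=\frac d2+\beta-\alpha$ is an integer, pairing $z_1$ with $v$ shows that $c\in\Q$. Since $A_1=0$, pairing $z_2$ with $e_0$ shows that $\binom c2\in\Z$. So $c\in\Z$, and $b=cv-z_1\in\Lambda$.
\end{proof}

For $\ep=1$ and $y\in\Lambda$, let $K_y\in K(S^{[n]})$ be the class with Chern character $(y,\ch\I\sqrt{\td_S})$. It has rank $(y,v)$.

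\begin{theorem}\label{mainthm}
Theorem \ref{intro} holds. In $K3^{[n]}$-type, let $b\in\Lambda$ be the unique vector with $0<(b,v)<d$ and $(b,y)=\vartheta(y)\cdot\ell$ for all $y\in v^\perp$. Then
\begin{equation}\label{class}
\iota_*[\P^k]=\sum_{i=0}^{2n-k}\binom{(b,v)-i}{k}c_i(K_b)\,c_{2n-k-i}(K_{v-b}).
\end{equation}
\end{theorem}
\begin{proof}
Let $a,b$ be as in Lemma \ref{mu}. For $y\in v^\perp$ we have $\vartheta(y)\cdot\ell=(b,y)$. So $\ell$ is the orthogonal projection of $b$, or equally of $(b-a)/2$, to $v^\perp\otimes\Q$. Now
\[\Bigl(\frac{b-a}{2}\Bigr)^2=\frac d4-m=-\frac{n+1+2\ep}{2}+\alpha+\beta,\qquad\Bigl(\frac{b-a}{2},v\Bigr)=\beta-\alpha,\]
which gives the formula for $(\ell,\ell)$. The discriminant group is $\Lambda/(v^\perp\oplus\Z v)$, and pairing with $v$ identifies it with $\Z/d$. There $\ell$ becomes $(b,v)=\frac d2+\beta-\alpha$, which gives its order. Moreover $0<(b,v)<d$, so $\ell$ determines $b$.

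Let $\ep=1$. By \cite[Theorem 1]{M1}, the class $-Rp_*R\mathcal{H}om(\I,\I)$ on $S^{[n]}\times S^{[n]}$, of rank $2n-2$, has $c_{2n-1}=0$ and has $c_{2n}$ equal to the diagonal. Its $c_{2n}$ is therefore unchanged by tensoring with a line bundle. Pulling back to $\P^k\times S^{[n]}$, we find that the graph of $\iota$ has class $c_{2n}(K_a+K_b\otimes\O(1))$. The coefficient of $h^k$ is \eqref{class}.

If two immersions have the same $(\alpha,\beta)$, Witt's theorem gives $g\in G$ carrying one pair $(a,b)$ to the other. The two homomorphisms then differ by $\gamma(g)$, as in the proof of Lemma \ref{mon}. Hence so do the two homology classes. There are $\binom{n-k+2}{2}$ pairs $(\alpha,\beta)$.

It remains to realize each pair, in either type. Choose $S$ containing a smooth curve $C$ of genus $\beta+1-\ep$, and a set $\xi$ of $\alpha$ points off $C$. A complete linear system of degree $N-\alpha$ on $C$ has dimension at least $n-\alpha-\beta\geq k$. Take a $\P^k$ in such a system $|\mathcal L|$. Adding $\xi$ to its divisors embeds $\P^k$ in $S^{[N]}$. For abelian $S$ the summation map is constant on $\P^k$, so a translate lies in $K_n(S)$. On $\P^k\times S$ there is an exact sequence
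\[0\to\O\boxtimes I_\xi(-C)\to\I\to\O(-1)\boxtimes\mathcal L^{-1}\to0.\]
So $U=a+be^{-h}$ with $a^2=2(\alpha-\ep)$ and $b^2=C^2=2(\beta-\ep)$.
\end{proof}

\begin{remark}
For $k=n$ we must have $\alpha=\beta=0$. In $K3^{[n]}$-type the pair $(\ell,[\P^n])$ is then a $G_X$-translate of the pair for $C^{[n]}\subset S^{[n]}$, with $C$ a smooth rational curve. The class of $C^{[n]}$ is computed in \cite{O1}, and for $n=4$ this returns the formula of \cite{BJ}.
\end{remark}

\section{Solving the residue equations}

We now prove Proposition \ref{rigid}. Put $r=N-k$ and $M=2k-N-1=k-r-1$. The hypothesis gives
\[k\geq2r+4,\qquad M\geq r+3,\qquad 3M\geq N+5.\]
Assign weights $1,2,3$ to $(V,y),\lambda,(W,y)$ respectively. If $P$ is a monomial of weight $j$, the residue \eqref{res} is a multiple of $h^{(N+1+j)/2}$, and it is zero unless $j\equiv M\pmod2$. So for weights at most $M$ we may set $h=1$, and we may extend $u_0,\ldots,u_k$ to an infinite sequence in any way. Then $V,W,\Omega$ are formal series at $\lambda=\infty$ with complex coefficients, and \eqref{res} holds in weights at most $M$.

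\begin{lemma}\label{ranktwo}
The vectors $u_0,\ldots,u_k$ lie in the span of $v$ and $u_1$.
\end{lemma}
\begin{proof}
Suppose that $u_j$, $2\leq j\leq k$, is the first that does not. Since $\dim\Lambda_\C\geq8$, the isotropic vectors of $\{v,u_1\}^\perp$ form an irreducible cone spanning that space. So it contains an isotropic $\tau'$ with $(u_j,\tau')\neq0$ and $\tau'\notin\C v+\C u_1$. In the same way there is an isotropic $\tau\in\{v,\tau'\}^\perp$ with $(u_1,\tau)\neq0$. Choose $e'\in\{v,\tau,\tau'\}^\perp$ with $e'^2=-v^2$, and put $e=(v+e')/v^2$. Then $e,\tau,\tau'$ span an isotropic subspace, and $(e,v)=1$.

Let $i=\lfloor k/j\rfloor$. Then
\[2i(j-1)=(ij+j-2)+(i-1)(j-2)\geq k-1,\]
so $i(j-1)\geq r+1$. The monomial
\[P=(V,\tau')^i\,(V,\tau)^{k-ij}\,(V,e)^{i(j-1)-r-1}\]
has weight $M$. Its three factors have leading powers $\lambda^{1/2-j}$, $\lambda^{-1/2}$ and $\lambda^{1/2}$, so $P$ has leading power $\lambda^{-(N+1)/2}$. The form $\Omega\,d\nu$ begins with a nonzero multiple of $\lambda^{(N-1)/2}d\lambda$. This contradicts \eqref{res}.
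\end{proof}

We extend the sequence $u_i$ within this span. Choose $e,\tau$ spanning an isotropic plane $I$, with $(v,e)=1$, $(v,\tau)=0$ and $(u_1,\tau)=2$. Let $u\in\C v+\C u_1$ satisfy $(u,e)=0$ and $(u,\tau)=1$. The span of $v,u,e,\tau$ is nondegenerate, so both parts of Proposition \ref{relations} apply. We have $V=xv+fu$, where $x=(V,e)$ and $f=(V,\tau)=\lambda^{-1/2}+\cdots$.

Use $t=x/f=\lambda+O(1)$ as a coordinate at infinity. From here on, primes denote derivatives in $t$. Write
\[p=f^{-2}=t+c_1+p_-,\qquad q=\lambda f^{-2}=t^2+c_0t+c_2+q_-,\]
with $p_-,q_-=O(t^{-1})$. Thus
\begin{equation}\label{curve}V=\frac{tv+u}{\sqrt p},\qquad\lambda=\frac qp.\end{equation}
Replacing $e$ by $e-t_0\tau$ replaces $t$ by $t-t_0$. Twisting adds a multiple of $p$ to $q$.

Define $H$ by $H\,dt=\Omega f^Md\nu$. It is a Laurent series in $t^{-1}$ with leading power $t^r$. For $y\in I$ put $\chi_y=(W,y)/f^3$. Give $t$ weight $1$, give $p,q$ weight $2$, and give $\chi_y$ weight $3$. Multiplying a monomial of weight at most $M$ in these variables by $f^M$ produces one allowed in \eqref{res}. Hence
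\begin{equation}\label{star}\Res\, H\,P(t,p,q,\chi_y)\,dt=0\qquad\text{if $P$ has weight at most $M$}.\end{equation}

\begin{lemma}\label{pade}
After changing $e$, and changing the $u_i$ with $i>k$, we have $p_-=\eta/t$ and $q_-=\xi/t$ for some $\eta,\xi\in\C$.
\end{lemma}
\begin{proof}
Let $\psi$ be a linear combination of $p_-$ and $q_-$. It has weight at most $2$. If $H_j$ is the polynomial part of $H\psi^j$, then $\deg H_j\leq r$, and \eqref{star} gives
\[H\psi^j=H_j+O(t^{2j-M-2})\qquad(2j\leq M+1).\]
So the polynomial $H_1^2-H_0H_2$ is $O(t^{r+2-M})$, and therefore vanishes. Write $H_1/H_0=\Gamma/\Theta$ in lowest terms, and let $\delta=\deg\Theta$. Then $\Theta^2$ divides $H_0$, so $2\delta\leq r$. Also $\psi=\Gamma/\Theta+O(t^{1-k})$.

Suppose $\delta\geq2$. The polynomial $\Theta H_{j+1}-\Gamma H_j$ is $O(t^{\delta+2j-M})$, so it vanishes for $2j<M-\delta$. Hence $\Theta^i$ divides $H_0$ for $i=\lceil(M-\delta)/2\rceil$. But then
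\[r\geq\delta(r+3-\delta)/2\geq r+1,\]
a contradiction. So every $\psi$ has the form $c/(t-t_0)+O(t^{1-k})$.

In particular, a combination with no $t^{-1}$ term is $O(t^{1-k})$. So $p_-$ and $q_-$ are proportional to that precision, and the same $t_0$ serves for both. We change $e$ to make $t_0=0$.

Now discard the error terms in $p$ and $q$, and redefine $V$ by \eqref{curve}. This changes $t(\lambda)$ by $O(\lambda^{1-k})$. It changes the function $V/\sqrt\lambda=(tv+u)/\sqrt q$ of $t$ by $O(t^{-k-1})$, and this function has derivative $O(t^{-2})$. So $V/\sqrt\lambda$ changes by $O(\lambda^{-k-1})$, and $u_0,\ldots,u_k$ are unaffected.
\end{proof}

Put $\omega=pq'-p'q$, so that $\lambda'=\omega/p^2$. From \eqref{curve} we obtain
\begin{equation}\label{log}
\frac{\Omega'}{\Omega}=\frac{(V',V')}{\lambda'}=\frac{\bigl(pv-\frac12p'(tv+u)\bigr)^2}{p\,\omega},\qquad H=\Omega\, p^{-M/2}\nu'.
\end{equation}
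Here $\nu'=\omega/p^2$ if $\ep=1$, and $\nu'=p^{-3/2}(p-\frac12tp')$ if $\ep=0$. In particular $H'/H$ is a rational function. The \emph{order} of a factor of $H$ at a point will mean the residue of its logarithmic derivative there.

Let $H_0$ be the polynomial part of $H$. By \eqref{star} we have $H=H_0+O(t^{-M-2})$, and so
\begin{equation}\label{close}H'/H-H_0'/H_0=O(t^{-k-2}).\end{equation}
If the left side has a denominator of degree at most $k+1$, it vanishes, and $H=H_0$.

\begin{lemma}
We have $\eta=\xi=0$.
\end{lemma}
\begin{proof}
Suppose not. Then $1/t$ is a polynomial of weight $2$ in $t,p,q$. By \eqref{star}, $H_0$ is divisible by $t^J$, where $J=\lfloor M/2\rfloor$. As $r\geq J\geq(r+2)/2$, both $r$ and $J$ are at least $2$.

The denominator of $H'/H$ divides $t\cdot(tp)\cdot(t^2\omega)\cdot t(2p-tp')$, a polynomial of degree $9$. So \eqref{close} has a denominator of degree at most $r-J+9\leq k+1$. Thus $H$ is a polynomial divisible by $t^J$.

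\emph{Step 1: $\eta\neq0$.} Suppose $\eta=0$, so that $\xi\neq0$. Near $t=0$ we have $\omega\sim-c_1\xi/t^2$ if $c_1\neq0$, and $\omega\sim-2\xi/t$ if $c_1=0$. In both cases $\Omega'/\Omega$ is regular at $0$, and $p^{-M/2}\nu'$ has order at most $0$. This contradicts $t^J\mid H$. So $\eta\neq0$, and after a twist we may assume $\xi=0$.

\emph{Step 2: the form $V\,d\lambda$ is exact.} Since $dW=\frac32V\,d\lambda$, the series $\chi_y$ satisfies
\[p\chi_y'-\tfrac32p'\chi_y=\tfrac32(tv+u,y)\,\omega.\]
By \eqref{star}, $H\chi_y$ is a polynomial up to $O(t^{1-M})$. So $\chi_y$ agrees up to $O(t^{2-k})$ with a rational function having denominator $H$. Substitute this rational function in the equation. The error is $O(t^{2-k})$, and its denominator has degree at most $2r-J+2<k-2$. So the error is zero. Hence $f\,d\lambda$ and $x\,d\lambda$ are differentials of elements of $\C(t)\sqrt p$.

\emph{Step 3: the curve.} Modulo such differentials, integration by parts gives
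\[f\,d\lambda\equiv\tfrac13q'p^{-3/2}dt,\qquad x\,d\lambda\equiv\tfrac13(tq'-2q)p^{-3/2}dt.\]
So each of the polynomials $l=q'=2t+c_0$ and $l=tq'-2q=-c_0t-2c_2$ has the form $l=pg'-\frac12p'g$ with $g\in\C(t)$.

Let $l\neq0$. Comparing leading terms shows that $g$ vanishes at $0$ to order at least $2$, and grows at most linearly at $\infty$. So $g$ has a pole at some $t_1\neq0$. If this pole has order $i$ and $p$ vanishes there to order $j\leq2$, then $l$ has order $j-i-1$. Thus $j=2$ and $i=1$. It follows that $p=(t-t_1)^2/t$, that $g$ is a multiple of $t^2/(t-t_1)$, and that $l$ is a multiple of $t-5t_1$.

Applying this to both polynomials gives $q=(t-5t_1)^2$. Rescaling $t,\lambda,u$ by $t_1$ changes $H$ only by a constant, so we may take $t_1=1$.

\emph{Step 4: the orders of $H$.} Put $y=u+v$. Then
\[V=\sqrt t\Bigl(v+\frac y{t-1}\Bigr),\qquad\lambda'=\frac{(t-5)(t^2+2t+5)}{(t-1)^3},\qquad\frac{\Omega'}{\Omega}=\frac{\bigl((t-1)^2v-(t+1)y\bigr)^2}{4t(t-1)(t-5)(t^2+2t+5)}.\]
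At $t=-1\pm2\sqrt{-1}$ the orders of $\Omega$ are $(4v+y)^2/(32(4\mp3\sqrt{-1}))$. Both are integers because $H$ is a polynomial. Hence $(4v+y)^2=0$.

The orders of $\Omega$ at $0$ and $1$ are $\rho_0=(v-y)^2/100$ and $\rho_1=-y^2/32$. The relation just found becomes
\[v^2=20\rho_0+8\rho_1.\]
At $t=1$ the factor $p^{-M/2}\nu'$ has order at most $-M-2$, so $\rho_1\geq M+2$. At $t=0$ it has order at most $(M+1)/2$, while $H$ has order at least $(M-1)/2$. So $\rho_0\geq-1$. Therefore $v^2\geq8M-4$. But $v^2\leq2N\leq6M-10$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rigid}]
After changing $e$ and twisting, we have $p=t$ and $q=t^2+c$. Thus
\[V=v\sqrt t+\frac u{\sqrt t},\qquad\lambda=t+\frac ct,\qquad\frac{\Omega'}{\Omega}=\frac{(tv-u)^2}{4t(t^2-c)}.\]
The denominator in \eqref{close} has degree at most $r+3$, so $H$ is a polynomial of degree $r$.

If $c=0$, then $\Omega'/\Omega$ has at most a simple pole at $0$. So $u^2=(u,v)=0$, and we are in case (b).

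Otherwise write $c=\mu^2/16$, and define $a,b$ by $a+b=v$ and $\mu(a-b)=4u$. Since $\lambda\pm\mu/2=(\sqrt t\pm\mu/(4\sqrt t))^2$, we get
\[V=a\sqrt{\lambda+\mu/2}+b\sqrt{\lambda-\mu/2},\qquad\text{that is,}\qquad U=ae^{\mu h/2}+be^{-\mu h/2}.\]
The orders of $\Omega$ at $t=-\mu/4$ and $t=\mu/4$ are $a^2/2$ and $b^2/2$. At both points $\nu'$ has order $\ep$. So $\alpha=a^2/2+\ep$ and $\beta=b^2/2+\ep$ are the multiplicities of two distinct points as roots of $H$. They are nonnegative integers with sum at most $r$, which is case (a).
\end{proof}

\section{Appendix: The range of Proposition \ref{rigid}}

\begin{proposition}
Let $S$ be a $K3$ surface, and suppose $k\geq2$ and $3k\leq2N+1$. Let $\tau,\tau'$ span an isotropic plane in $H^2(S,\C)$. Then $U=v+\tau h+\tau'h^2/2$ is admissible. Its coefficients span a space of dimension three, so the conclusion of Proposition \ref{rigid} fails.
\end{proposition}
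\begin{proof}
We use the notation of Section 2. Let $w(z)$ be the inverse of the series $z_+(w)=\sum_{j>0}x_jw^j$, and put
\[\Delta=x_1^N\exp\Bigl(-\sum_{j>0}\frac1j\q_j\bigl(\la w(z)^j\ra\bigr)\Bigr).\]
Here $\la w\ra=h\tau/x_1-h^2\tau'x_2/x_1^3$ and $\la w^2\ra=h^2\tau'/x_1^2$, and the other terms vanish. In the exponential, the coefficient of $h^i$ has a pole of order at most $\lfloor3i/2\rfloor\leq N$ along $x_1=0$. So $\Delta\in H^*(S^{[N]})\otimes R$.

We have $g_j\Delta=0$ and $\q_{-j}(\gamma)\Delta=(\la w^j\ra,\gamma)\Delta$ for $\gamma\in H^2(S)$, which gives \eqref{e1}. Equation \eqref{e2} for $i=0$ says that $\Delta$ has weight $N$.

For $i\geq1$, the first term of \eqref{e2} acts as the derivation sending $z_+$ to $-z_+^iDz_+$. This derivation kills $x_1$ and sends $w(z)$ to $w(z)z^i$. So it multiplies $\Delta$ by $-\sum_j\q_j(\la w^jz^i\ra)$. The second term multiplies $\Delta$ by the opposite quantity, since the part of $Q$ with two annihilators vanishes by isotropy. The third term acts by zero. So \eqref{e2} holds as well.

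Thus $\Delta$ is a common eigenvector of a set of generators of $H^*(S^{[N]},\C)$. No nonzero element of $R$ kills $\Delta$, so the eigenvalues define a graded homomorphism $\phi$, and $U_\phi=U$.
\end{proof}

\end{document}
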